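\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Opp}{Opp}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\diam}{diam}
\newcommand{\F}{\mathscr F}
\newcommand{\inv}{^{-1}}
\newcommand{\hb}{\hat\beta}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{theointro}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\title[Building lattices and hyperbolic targets]{Building lattices: Poisson boundaries without moments and rigidity with arbitrary hyperbolic targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

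\begin{document}
\begin{abstract}
Let $\Gamma$ be a lattice, uniform or not, in a classical or exotic Euclidean building without tree factors. We prove that every cocycle from an ergodic probability measure preserving action of $\Gamma$ to the isometry group of a separable geodesic hyperbolic space is elliptic or horocyclic. On the way, we show that $\Gamma$ has property (T) and that its second bounded cohomology vanishes. We also identify the Poisson boundary of every admissible random walk of finite entropy on a building lattice.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Lattices of higher rank tend to have no interesting actions on negatively curved spaces. For lattices in algebraic groups, this principle is made precise by the vanishing theorems of Burger and Monod \cite{BM02}, by Haettel's theorem on hyperbolic actions \cite{Hae20}, and by the cocycle rigidity theorem of Guirardel, Horbez and L\'ecureux \cite{GHL22}. All three use the ambient algebraic group. A lattice in an exotic Euclidean building has no such group, and may even be simple \cite{LW26}.

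Derimay \cite{Der25} showed that boundary theory is nevertheless available for these lattices. He constructed a random walk whose Poisson boundary is the space $\Omega$ of chambers at infinity, and deduced rigidity of cocycles with values in \emph{geometrically rigid} groups. We strengthen both results.

Throughout, $X$ is a finite product of irreducible, locally finite, thick, regular Euclidean buildings. It has \emph{higher rank} if every factor has dimension at least $2$. A \emph{lattice} is a subgroup $\Gamma<\Aut(X)$ with finite vertex stabilizers such that $\sum_x1/|\Gamma_x|<\infty$, where $x$ runs over representatives of the orbits of vertices. A probability measure on $\Gamma$ is \emph{admissible} if its support generates $\Gamma$ as a semigroup.

\begin{theointro}\label{T:poisson}
Let $\Gamma$ be a lattice in $X$ and let $\mu$ be any admissible measure on $\Gamma$. Then $\Omega$ carries a unique $\mu$-stationary probability measure $\eta$. If $\mu$ has finite entropy, then $(\Omega,\eta)$ is the Poisson boundary of $(\Gamma,\mu)$.
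\end{theointro}

The measures in \cite[Theorem 2]{Der25} are the first return laws of isotropic walks on $X$. They have finite first moment, hence finite entropy. Some condition on $\mu$ is needed, by work of Chawla and Frisch \cite{CF25}. The analogue of Theorem \ref{T:poisson} for real Lie groups is due to Chawla, Forghani, Frisch and Tiozzo \cite{CFFT25}, and our entropy estimate is adapted from theirs. Ciobotaru and Le Bars \cite{CLB26} study boundary dynamics and Poisson boundaries for a class of groups that includes uniform building lattices. We have not been able to compare their precise hypotheses with ours, and we claim no priority for the overlap. The point of Theorem \ref{T:poisson} is that it needs neither cocompactness nor a moment.

The next theorem removes two differences between uniform and non-uniform lattices.

\begin{theointro}\label{T:gap}
Let $\Gamma$ be a lattice in a building $X$ of higher rank.
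\begin{enumerate}
\item The group $\Gamma$ has property (T).
\item For every $\Gamma$-invariant symmetric irreducible isotropic walk of bounded range on $X$, the measure on $\Gamma$ constructed in \cite[Theorem 2]{Der25} has a finite exponential moment for the metric of $X$.
\end{enumerate}
\end{theointro}

Property (T) was known for classical buildings, for uniform lattices \cite{Opp24} and in type $\tilde A_2$ \cite{LSW}. The general case is recorded as a conjecture in \cite[Remark 5.4]{Der25}, and we obtain it by a small modification of Oppenheim's proof. It makes the hypothesis (T) in \cite[Theorems 5.3 and 5.10]{Der25} automatic. As for the second item, the discretizations of \cite{Der25,Der26} give only a first moment for non-uniform lattices.

\begin{theointro}\label{T:bounded}
Let $\Gamma$ be a lattice in a building of higher rank. Then $H^2_b(\Gamma,E)=0$ for every semi-separable coefficient module $E$. This includes $\mathbf R$, all separable unitary representations, and $L^\infty(Z)$ for every measure preserving action on a standard probability space $Z$.
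\end{theointro}

Together with (T), this shows that every quasimorphism on $\Gamma$ is bounded. For classical buildings, Theorem \ref{T:bounded} goes back to \cite{BM02,Mon10}. It is an essential step in the following extension of Haettel's theorem.

\begin{theointro}\label{T:actions}
Let $\Gamma$ be a lattice in a building of higher rank, acting by isometries on a geodesic Gromov hyperbolic space. Then no element of $\Gamma$ is loxodromic, and $\Gamma$ has bounded orbits or fixes a point at infinity. If the action is acylindrical, its orbits are bounded.
\end{theointro}

Our main result is the version for cocycles. Let $\Gamma$ act on a standard probability space $Z$, let $Y$ be a hyperbolic space, and let $c:\Gamma\times Z\to\Isom(Y)$ be a measurable cocycle. We call $c$ \emph{elliptic} if there are $R<\infty$ and a measurable map $y:Z\to Y$ such that
$$d\big(c(\gamma,z)y(z),y(\gamma z)\big)\le R$$
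for all $\gamma$ and a.e.\ $z$. We call it \emph{horocyclic} if there are $R<\infty$, a $c$-equivariant measurable map $\xi:Z\to\partial Y$, and a measurable family of Busemann functions $h_z$ centred at $\xi(z)$, such that for all $\gamma$ and a.e.\ $z$,
$$\sup_{y\in Y}\big|h_{\gamma z}(c(\gamma,z)y)-h_z(y)\big|\le R.$$

\begin{theointro}\label{T:cocycles}
Let $\Gamma$ be a lattice in a building of higher rank, with an ergodic measure preserving action on a standard probability space $Z$. Let $Y$ be any separable geodesic Gromov hyperbolic space. Then every measurable cocycle $\Gamma\times Z\to\Isom(Y)$ is elliptic or horocyclic.
\end{theointro}

The targets in \cite[Theorem 5]{Der25} are countable groups with a universally amenable boundary action and a barycenter map with values in finite sets. Theorem \ref{T:cocycles} requires none of this. The space $Y$ need not be proper, and the cocycle need not be integrable. Neither the rank hypothesis nor the horocyclic alternative can be dropped (Remark \ref{R:sharp}).

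The proof follows the Weyl group strategy of Bader and Furman \cite{BF14}, as do \cite{GHL22,BCFS,Der25}. That strategy ends with one or two equivariant points at infinity. We treat these using Theorems \ref{T:gap} and \ref{T:bounded}, in place of amenability of the boundary action. The main geometric tool is Lemma \ref{L:tripod}: a function of an apartment that is determined by each of two complementary half-apartments is invariant under the reflection exchanging them.\medskip

\noindent\textbf{Organisation of the paper.} Section \ref{S:buildings} proves this lemma and deduces that singular translations are ergodic. Theorems \ref{T:poisson} and \ref{T:gap} are proved in Section \ref{S:walks}, Theorem \ref{T:bounded} in Section \ref{S:bounded}, and Theorems \ref{T:actions} and \ref{T:cocycles} in Section \ref{S:rigidity}.

\section{Buildings and measures}\label{S:buildings}
\subsection{Notation and standard facts}
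We use \cite{AB08} as a general reference. We give $X$ its complete apartment system and an $\Aut(X)$-invariant CAT(0) metric. The type-preserving elements of a lattice $\Gamma$ form a lattice $\Gamma_0$ of finite index in $\Gamma$.

Let $\Sigma$ be the model apartment, with a special vertex $0$ as origin. Its Coxeter system is $(W,S)$, and $W=W_0\ltimes T$, where $T$ consists of translations and $(W_0,S_0)$ is the spherical Weyl group. Let $Q$ be the closed fundamental sector and $C$ its chamber at infinity. The longest element $w_0\in W_0$ sends them to $-Q$ and $-C$. We fix $t_0\in T$ with $t_0(0)$ in the interior of $Q$. Maximal cells of $\Sigma$ and $X$ are called alcoves.

An \emph{embedding} of a set $A$ of alcoves of $\Sigma$ is a map to the alcoves of $X$ that preserves the Weyl distance. It extends to $\Sigma$ \cite[Theorem 5.73]{AB08}. The extension is unique on the convex hull of $A$, since a minimal gallery is determined by its type and its ends. Let $\F$ be the space of embeddings of $\Sigma$, viewed also as isometric maps $\Sigma\to X$. It carries commuting actions of $\Gamma_0$ on the left and of $W$ on the right.

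Let $x$ be a vertex of type $0$ and $\omega\in\Omega$. We write $Q(x,\omega)$ for the sector with tip $x$ and direction $\omega$, and $\Opp(\omega)$ for the set of chambers opposite $\omega$. For $\lambda\in T(0)$ interior to $Q$, the \emph{$\lambda$-cells at $x$} are the fibres of the map sending $\omega$ to the vertex of $Q(x,\omega)$ in position $\lambda$. They form a finite clopen partition of $\Omega$, and these partitions generate the topology. We use two standard facts, both recalled in \cite[Section 2]{Der25}.
\begin{itemize}
\item[(B1)] Let $O_x\subset\Omega^2$ be the set of opposite pairs whose apartment contains $x$. Then $(\omega,\omega')\in O_x$ if and only if $Q(x,\omega)$ and $Q(x,\omega')$ have opposite germs at $x$ \cite{Par00}. In particular, opposition is an open relation.
\item[(B2)] There is a probability measure $\nu_x$ on $\Omega$ that, for each $\lambda$, gives equal mass to the $\lambda$-cells at $x$. The $\nu_x$ all lie in one $\Aut(X)$-invariant measure class $\nu$ \cite{Park06}, and every set $\Opp(\omega)$ is conull \cite[Theorem 6.2]{RT21}.
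\end{itemize}

\subsection{The prouniform measure}
The measure below comes from \cite{BFL23}, and from \cite{Der25,LW26} in other types. We only need it on sets of alcoves, where the construction is short.

For a wall $H$ of $\Sigma$, let $q_H+1$ be the thickness of $X$ along panels of the types occurring in $H$. This is well defined because conjugate generators have equal parameters. A wall \emph{cuts} $A$ if $A$ has alcoves on both sides of it. For a non-empty finite convex set of alcoves $A$, let $q(A)$ be the product of the $q_H$ over the walls cutting $A$.

\begin{lem}\label{L:count}
If $A\subset B$ are non-empty, finite and convex, every embedding of $A$ has exactly $q(B)/q(A)$ extensions to $B$.
\end{lem}
\begin{proof}
Suppose $A\ne B$, and choose adjacent alcoves $a\in A$ and $b\in B\setminus A$. By convexity, the wall $H$ between them does not cut $A$. So every alcove of $A$ is joined to $b$ by a minimal gallery through $a$. An embedding $\alpha$ of $A$ therefore extends to $b$ by any of the $q_H$ neighbours of $\alpha(a)$ along the relevant panel. Each choice extends uniquely to the convex hull of $A\cup\{b\}$. The walls cutting this hull are $H$ and those cutting $A$, and we conclude by induction.
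\end{proof}

Hence there is a Radon measure $m$ on $\F$ giving mass $1/q(A)$ to each cylinder $\{\phi:\phi|_A=\alpha\}$. It is invariant under $\Gamma_0\times W$. The quotient measure on $\Gamma_0\backslash\F$ is $W$-invariant. Its total mass is the sum of $1/|(\Gamma_0)_a|$ over the orbits of alcoves, which is finite.

A map is \emph{nonsingular} if preimages of null sets are null.

\begin{lem}\label{L:pairs}
The map $e:\phi\mapsto(\phi(C),\phi(-C))$ identifies $m$ on $\{\phi(0)=x\}$ with a positive multiple of $\nu_x\otimes\nu_x$ on $O_x$. Consequently $e$ sends the class of $m$ to that of $\nu\otimes\nu$, and every measurable section of $e$ is nonsingular.
\end{lem}
\begin{proof}
The map $e$ is a bijection from $\{\phi(0)=x\}$ to $O_x$. Put $A=Q\cap(\lambda-Q)$. The cylinders over the convex hull of $A\cup w_0A$ correspond exactly to those products of two $\lambda$-cells that lie in $O_x$. Both measures are uniform on this finite partition, for every $\lambda$, which proves the first claim. The rest follows because the $O_x$ cover a conull set and the fibres of $e$ are the orbits of the countable group $T$.
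\end{proof}

\subsection{A Mautner phenomenon}
\begin{lem}\label{L:tripod}
Let $H$ be a wall, $r$ its reflection, and $\Sigma^\pm$ the half-apartments it bounds. Let $f$ be a measurable map from $\F$ to a standard Borel space. Suppose that $f$ agrees a.e.\ with a function of $\phi|_{\Sigma^+}$, and also with a function of $\phi|_{\Sigma^-}$. Then $f(\phi r)=f(\phi)$ a.e.
\end{lem}
\begin{proof}
We may assume that $f$ takes values in $\{0,1\}$. Fix an alcove $a\subset\Sigma^+$ with a panel in $H$, and a panel $\pi$ of $X$ of the same type. It suffices to consider the embeddings sending the first panel to $\pi$. We normalize $m$ to a probability measure on this $r$-invariant set.

Given $\epsilon>0$, choose a finite convex $r$-invariant set $B\ni a$, with $B^+=B\cap\Sigma^+$, and functions $u,v$ such that each of the equalities
$$f(\phi)=u(\phi|_{B^+}),\qquad f(\phi)=v((\phi r)|_{B^+})$$
holds with probability at least $1-\epsilon$. For embeddings $\alpha,\alpha'$ of $B^+$, let $[\alpha,\alpha']$ be the map on $B$ equal to $\alpha$ on $B^+$ and to $\alpha'r$ on $rB^+$. Let $\Theta$ be the finite set of triples $(\alpha_1,\alpha_2,\alpha_3)$ such that $[\alpha_i,\alpha_j]$ is an embedding whenever $i\ne j$.

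We claim that a triple lies in $\Theta$ as soon as $[\alpha_1,\alpha_2]$ and $[\alpha_1,\alpha_3]$ are embeddings and $\alpha_2(a)\ne\alpha_3(a)$. Let $b\in B^+$ have a panel in $H$. The three alcoves $\alpha_i(b)$ share the corresponding panel. If $\alpha_2(b)=\alpha_3(b)$, then our two embeddings agree on $a$ and $rb$. They then agree on $ra$, which lies on a minimal gallery from $a$ to $rb$, and this was excluded. A minimal gallery crosses $H$ at most once, so $[\alpha_2,\alpha_3]$ takes each minimal gallery of $B$ to a non-stuttering gallery of the same type. This proves the claim.

By Lemma \ref{L:count} and its proof, every embedding $[\alpha_1,\alpha_2]$ is therefore completed to an element of $\Theta$ in exactly $(1-q_H\inv)q(B)/q(B^+)$ ways. This number is positive by thickness. Since $\Theta$ is symmetric, each $[\alpha_i,\alpha_j]$ is uniformly distributed when the triple is uniform in $\Theta$. Thus
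$$u(\alpha_1)=v(\alpha_3)=u(\alpha_2)$$
with probability at least $1-4\epsilon$. As $[\alpha_1,\alpha_2]r=[\alpha_2,\alpha_1]$, we get $f(\phi r)=f(\phi)$ with probability at least $1-6\epsilon$.
\end{proof}

For uniform lattices in dimension $2$, ergodicity of singular translations is due to L\'ecureux and Witzel \cite{LW26}, after \cite{BCL19} in type $\tilde A_2$. The lemma gives a direct proof for all lattices, with coefficients.

\begin{pro}\label{P:mautner}
Let $\Gamma$ be a type-preserving lattice, acting by linear isometries on a separable Banach space $E$. Let $t\in T$ have a non-zero component in every irreducible factor. Then every bounded measurable $\Gamma$-equivariant map $f:\F\to E$ with $f(\phi t)=f(\phi)$ a.e.\ is essentially constant.
\end{pro}
\begin{proof}
Let $f_A$ be the conditional expectation of $f$ given $\phi|_A$. It is equivariant, and
$$\epsilon(A)=\int_{\Gamma\backslash\F}\|f-f_A\|\,\mathrm dm$$
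tends to $0$ as the finite convex set $A$ exhausts $\Sigma$, by martingale convergence. Invariance under $t$ gives $\epsilon(t^nA)=\epsilon(A)$ for $n\in\mathbf Z$. If a wall $H$ is not parallel to $t$, each of its half-apartments contains some $t^nA$. So Lemma \ref{L:tripod} applies, and $f$ is invariant under the reflection in $H$.

These reflections generate $W$. Indeed, the span of the roots not orthogonal to $t$ is stable under every reflection of $W_0$ and meets every factor non-trivially, so it is the whole space. Given a root $\alpha'\perp t$, there is thus a root $\alpha$ orthogonal to neither $t$ nor $\alpha'$. Then $s_\alpha\alpha'$ is not orthogonal to $t$. Hence every reflection with root $\alpha'$ is a conjugate of one of our reflections by another.

So $f$ is $W$-invariant. It descends to a symmetric function $\bar f$ on $\Omega^2$. Since $t_0^nA\subset Q$ for large $n$, the first paragraph also shows that $f$ is a function of $\phi|_Q$. By Lemma \ref{L:pairs}, for a.e.\ $\omega$ the function $\bar f(\omega,\cdot)$ is essentially constant on each set $O_x(\omega)=\{\omega':(\omega,\omega')\in O_x\}$. These sets have positive measure and cover $\Opp(\omega)$. Moreover $O_x(\omega)\cup O_y(\omega)\subset O_z(\omega)$ for $z\in Q(x,\omega)\cap Q(y,\omega)$ of type $0$. Therefore $\bar f$ does not depend on its second variable, and by symmetry it is constant.
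\end{proof}

Taking $E=L^2(Z)$ gives the following.

\begin{cor}\label{C:ergodic}
Let a lattice $\Gamma$ act ergodically on a standard probability space $Z$, preserving the measure. Then $\Gamma$ is ergodic on $\Omega^2\times Z$. If $\Gamma$ is type-preserving, $\Gamma\times T$ is ergodic on $\F\times Z$.
\end{cor}

\section{Random walks}\label{S:walks}
Fix a lattice $\Gamma$ and a vertex $o$ of type $0$. Tree factors are allowed in the first two subsections.

\subsection{Stationary measures}
We follow the classical scheme of Furstenberg and Guivarc'h--Raugi (see \cite{BQ16}), using recurrence in place of Zariski density.

\begin{lem}\label{L:contract}
For every $\eta\in\Prob(\Omega)$ and every non-empty open $U\subset\Omega$, we have $\sup_{\gamma\in\Gamma_0}\gamma\eta(U)=1$. In particular, the action on $\Omega$ is minimal.
\end{lem}
\begin{proof}
By (B2), Fubini's theorem and Lemma \ref{L:pairs}, for a.e.\ $\phi$ the chamber $\phi(-C)$ is opposite $\eta$-a.e.\ chamber. By Poincar\'e recurrence, for a.e.\ $\phi$ there are $k_n\to\infty$ and $\gamma_n\in\Gamma_0$ with $\gamma_n\inv\phi t_0^{k_n}\to\phi$. Choose $\phi$ with both properties and with $\phi(C)\in U$. It suffices to show that $\gamma_n\omega\to\phi(C)$ whenever $\omega$ is opposite $\phi(-C)$.

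The apartment of $\omega$ and $\phi(-C)$ contains a sector $\phi(u-Q)$ with $u\in T(0)$. Put $x_n=\phi(t_0^{k_n}u)$. For large $n$, the maps $\gamma_n\phi$ and $\phi t_0^{k_n}$ agree near $u$, so $(\gamma_n\omega,\phi(-C))\in O_{x_n}$ by (B1). Also $\phi(0)\in Q(x_n,\phi(-C))$ for large $n$. Looking in the apartment of this pair, we find $x_n\in Q(\phi(0),\gamma_n\omega)$. Since $t_0^{k_n}u$ goes arbitrarily deep into $Q$, the convergence follows.
\end{proof}

Let $\mu$ be admissible, let $(g_n)_{n\in\mathbf Z}$ be independent with law $\mu$, and define $(h_n)_{n\in\mathbf Z}$ by $h_0=1$ and $h_n=h_{n-1}g_n$.

\begin{pro}\label{P:stationary}
There is a unique $\mu$-stationary $\eta\in\Prob(\Omega)$. It satisfies $\eta(\Opp(\omega))=1$ for all $\omega$, and $h_n\eta$ converges a.s.\ to a Dirac mass as $n\to+\infty$.
\end{pro}
\begin{proof}
Stationary measures exist by compactness; let $\eta$ be one. The function $f(\omega)=\eta(\Opp(\omega))$ is lower semicontinuous and satisfies $f(\omega)=\sum_g\mu(g)f(g\inv\omega)$. The set where it is minimal is thus non-empty, closed and invariant, so $f$ is constant. By (B2), $\int f\,\mathrm d\nu_o=1$, so $f=1$.

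Almost surely, there is a measure $\eta_\infty$ such that $h_ng\eta\to\eta_\infty$ for every $g\in\Gamma$, and $\eta$ is the expectation of $\eta_\infty$. This is a general fact about stationary measures \cite[Chapter 2]{BQ16}. Fix such a path. Passing to a subsequence and multiplying on the right by a fixed element, we get $\gamma_n\in\Gamma_0$ with $\gamma_ng\eta\to\eta_\infty$ for all $g$. Choose sectors $Q(o,\omega_n)$ containing $y_n=\gamma_n\inv o$. We may assume that they all have the same germ at $o$.

Fix $\lambda$. Let $U$ be a $\lambda$-cell at $o$, defined by a vertex $y$, whose germ is opposite that common germ. For $\omega\in U$, (B1) gives $\phi\in\F$ with
$$\phi(C)=\omega,\qquad\phi(0)=o,\qquad\phi(\lambda)=y,\qquad\phi(-\lambda_n)=y_n,$$
where $\lambda_n\in Q$ does not depend on $\omega$. The vertex of $Q(y_n,\omega)$ in position $\lambda$ is $\phi(\lambda-\lambda_n)$. It lies in the combinatorial convex hull of $y_n$ and $y$, so it does not depend on $\omega\in U$. Hence $\gamma_nU$ lies in a single $\lambda$-cell $U'$ at $o$, which we may take independent of $n$ along a subsequence. Then $\eta_\infty(U')\ge g\eta(U)$ for all $g$, so $\eta_\infty(U')=1$ by Lemma \ref{L:contract}. As $\lambda$ is arbitrary, $\eta_\infty$ is a Dirac mass.

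Applying this to the average of two stationary measures shows that they have the same limits. They are therefore equal.
\end{proof}

\subsection{The Poisson--Furstenberg boundary}
By Proposition \ref{P:stationary}, $(\Omega,\eta)$ is a $\mu$-boundary; let $\omega_+$ be the limit point of the walk. We write $\Ent$ for Shannon entropy. Kaimanovich's criterion states that, when $\Ent(\mu)<\infty$, this is the Poisson boundary if and only if $\Ent(h_n\mid\omega_+)=o(n)$ (see \cite[Section 4]{Kai00} and \cite[Section 3]{CFFT25}). We verify it by the pin-down method of \cite{CFFT25}.

\begin{proof}[Proof of Theorem \ref{T:poisson}]
The backward walk has a limit $\omega_-$, which is independent of $(g_n)_{n\ge1}$. It is a.s.\ opposite $\omega_+$, by Proposition \ref{P:stationary}. Choose $\phi\in e\inv(\omega_+,\omega_-)$ as a measurable function of this pair. Then $\Ent(h_n\mid\omega_+)=\Ent(h_n\mid\phi)$ for $n\ge1$.

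Let $u_k$ be a vertex of $\Sigma$ minimizing $D_k=d(h_ko,\phi(u_k))$, chosen as a function of $(\phi,h_k)$. The process $(D_k)$ is stationary and ergodic. Fix $R$ with $\mathbf P(D_0\le R)>0$, and call $k$ \emph{good} if $D_k\le R$. Consecutive good times $i<j$ divide $\mathbf Z$ into finite \emph{excursions} $(i,j]$.

The vector distance $\sigma:X\times X\to Q$ is $1$-Lipschitz in each variable, as one sees by cutting a geodesic into pieces contained in alcoves. Automorphisms preserve $\sigma$ up to a finite group of linear isometries. So for an excursion $(i,j]$, the vector $u_j-u_i$ is within $2R$ of one of boundedly many vectors determined by $\sigma(o,h_i\inv h_jo)$. The vertices of $\Sigma$ lie in a lattice of the vector space $\Sigma$. Hence $u_j-u_i$ belongs to a list of at most $M$ vectors determined by $h_i\inv h_j$, where $M$ depends only on $X$ and $R$.

Fix an integer $L$. Call an excursion \emph{wild} if its length exceeds $L$, or if it contains some $k$ with $d(o,g_ko)>L$. Let $\mathcal W_k$ be the event that $k$ lies in a wild excursion. Its probability $\epsilon$ does not depend on $k$, and tends to $0$ as $L\to\infty$. Off $\mathcal W_k$, put $J_k=*$. On $\mathcal W_k$, put $J_k=(g_k,e_k)$, where $e_k\in\{1,\dots,M\}$ is the index of $u_j-u_i$ in its list if $k$ is the last time $j$ of the excursion, and $e_k=0$ otherwise. By Gibbs' inequality,
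\begin{multline*}
\Ent(J_k)\le\epsilon':=-\epsilon\log\epsilon-(1-\epsilon)\log(1-\epsilon)\\
+\epsilon\log(M+1)+\mathbf E\big[-\mathbf 1_{\mathcal W_1}\log\mu(g_1)\big].
\end{multline*}
Since $\mu$ has finite entropy, $\epsilon'\to0$ as $L\to\infty$.

For $n>L$, record the following data:
\begin{itemize}
\item $J_1,\dots,J_n$, and the first $L$ and last $L$ of the increments $g_1,\dots,g_n$;
\item the first and last good times $a,b$ in $[0,n]$, or the fact that there are none;
\item the sum of the $u_j-u_i$ over the non-wild excursions in $(a,b]$, a lattice vector of norm at most $(L+2R)n$;
\item the index of $h_b$ among the boundedly many $\gamma\in\Gamma$ with $d(\gamma o,\phi(u_b))\le R$.
\end{itemize}
For fixed $L$, their total entropy is at most $\epsilon'n+O(\log n)$.

Together with $\phi$, these data determine $h_n$. If there is no good time, every increment is recorded. Otherwise the increments in $(0,a]$ and $(b,n]$ are recorded, because each of these intervals has length at most $L$ or lies in a wild excursion. So we know $h_a$, $u_a$ and $h_b\inv h_n$. The $J_k$ locate the wild excursions in $(a,b]$ and give their displacements. We thus recover $u_b$, then $h_b$, and finally $h_n$. Therefore $\limsup\Ent(h_n\mid\phi)/n\le\epsilon'$, and we let $L\to\infty$.
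\end{proof}

\subsection{Spectral gap and exponential moments}
From now on $X$ has higher rank. The argument for the next lemma is that of \cite{Opp24}; we check that cocompactness plays no role.

Suppose that $\Gamma$ is type-preserving and acts unitarily on $\mathcal H$. Let $\mathcal K$ be the Hilbert space of equivariant maps $f$ from the alcoves of $X$ to $\mathcal H$ with $\|f\|^2=\sum_a|f(a)|^2/|\Gamma_a|<\infty$, the sum being over orbit representatives. For $s\in S$, averaging over $s$-residues is an orthogonal projection $P_s$ of $\mathcal K$. The intersection of the ranges of the $P_s$ consists of the constant maps with value in $\mathcal H^\Gamma$. Let $P_0$ be the projection onto it.

\begin{lem}\label{L:gap}
There is a constant $K$ such that $\|f-P_0f\|^2\le K\sum_s\|f-P_sf\|^2$ for all $f\in\mathcal K$.
\end{lem}
\begin{proof}
By \cite[Theorem 5.1]{Kas11}, this holds if the matrix with diagonal entries $1$ and off-diagonal entries $-\cos\angle(P_s\mathcal K,P_{s'}\mathcal K)$ is positive definite.

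Every $\{s,s'\}$-residue $\mathcal R$ is a finite generalized polygon. The space $\mathcal K$ is the orthogonal sum, over the orbits of these residues, of rescaled copies of $\ell^2(\mathcal R,\mathcal H)^{\Gamma_{\mathcal R}}$, and $P_s,P_{s'}$ preserve the summands. So the cosine is at most the second eigenvalue $\theta_{ss'}$ of the simple random walk on the incidence graph of the polygon. If the parameters are $q,q'\ge2$, then by \cite{FH64} the value of $\theta_{ss'}^2$ is
$$0,\qquad\frac q{(q+1)^2},\qquad\frac{q+q'}{(q+1)(q'+1)},\qquad\frac{q+q'+\sqrt{qq'}}{(q+1)(q'+1)}$$
for $m_{ss'}=2,3,4,6$ respectively. In the last three cases, $\theta_{ss'}<\cos(\pi/m_{ss'})$.

It suffices to test positivity on non-zero vectors with non-negative entries. On these, our quadratic form dominates the positive semidefinite form $(-\cos(\pi/m_{ss'}))$ of $W$. A non-zero null vector of the latter has full support on some component of the diagram, so the domination is strict on such a vector.
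\end{proof}

\begin{proof}[Proof of Theorem \ref{T:gap}]
(1) We may assume $\Gamma=\Gamma_0$. Let $v_n\in\mathcal H$ be almost invariant unit vectors. On each orbit representative $a$, let $f_n(a)$ be the average of $\Gamma_av_n$, and extend $f_n$ equivariantly. Then $|f_n|\le1$, and $|f_n(a)-v_n|\to0$ for every alcove $a$. Since $\sum1/|\Gamma_a|<\infty$, dominated convergence shows that $\|f_n-P_sf_n\|\to0$ and that $\|f_n\|$ has a positive limit. By Lemma \ref{L:gap}, $P_0f_n\ne0$ for large $n$. Hence $\mathcal H^\Gamma\ne0$.

(2) Let $P$ be the walk. The measure in question gives $\gamma$ the probability that the first return of $P$ to $\Gamma o$ is at $\gamma o$, divided by $|\Gamma_o|$. As $P$ has bounded range, it suffices to show that the return time has an exponential tail. For this we may assume $\Gamma=\Gamma_0$.

The operator $P$ is self-adjoint on the $\ell^2$ space of $\Gamma$-invariant functions on its state space, with weights $1/|\Gamma_x|$. Put $\mathcal E(f)=\langle(1-P)f,f\rangle$. The powers of $P$ are isotropic and $P$ is irreducible. So for each $R$ there is $N$ such that $\sum_{k\le N}p^{(k)}(x,y)$ is bounded away from $0$ on pairs with $d(x,y)\le R$. Since $1-P^k\le k(1-P)$, this gives
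$$\sum_{x\bmod\Gamma}\frac1{|\Gamma_x|}\sum_{d(x,y)\le R}|f(x)-f(y)|^2\le K_R\,\mathcal E(f).$$
Apply Lemma \ref{L:gap}, with $\mathcal H=\mathbf C$, to the function sending an alcove to the value of $f$ at its vertex of the same type as $o$. With the last inequality, we find a constant function $\kappa$ such that $\|f-\kappa\|^2\le K'\mathcal E(f)$. If $f(o)=0$, this bounds $|\kappa|^2$ by a multiple of $\mathcal E(f)$. As the total weight is finite, $\|f\|^2\le K''\mathcal E(f)$ for all such $f$.

Let $P'$ be the walk killed on $\Gamma o$. It is self-adjoint with non-negative kernel, so its norm is the top of its spectrum, which is at most $1-1/K''$. The constant function $1$ is square summable. Hence the survival probability $(P')^n1(x)$ decays exponentially for each $x$. Only finitely many $x$ can be reached from $o$ in one step, so we are done.
\end{proof}

\section{Bounded cohomology}\label{S:bounded}
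A \emph{coefficient module} is the dual $E$ of a separable isometric Banach $\Gamma$-module $E_*$. It is \emph{semi-separable} if it has an injective equivariant adjoint map to a separable coefficient module \cite{Mon10}. An example is $L^\infty(Z)\to L^2(Z)$. Weak-$*$ measurable maps to a separable dual are norm measurable. So Proposition \ref{P:mautner} holds for bounded weak-$*$ measurable maps to a semi-separable $E$.

Restriction to a finite index subgroup is injective in bounded cohomology, so we assume $\Gamma=\Gamma_0$. The vertex set $V$ of $X$ has finite stabilizers. Hence the complex $\ell^\infty(V^{\bullet+1},E)^\Gamma$ computes $H_b^\bullet(\Gamma,E)$, and every class has an alternating representative \cite[Section 7.5]{Mon01}. Fix a bounded equivariant alternating cocycle $\beta:V^3\to E$. We will extend it to the building at infinity and show that it vanishes there, one panel at a time. The use of the spherical building for such vanishing results is due to Monod \cite{Mon10} in the algebraic case.

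\subsection{Extending the cocycle to infinity}
Let $M$ be a standard $\sigma$-finite measure space. A \emph{generalized vertex} over $M$ is a sequence $p=(p_n)$ of measurable maps $M\to\Prob(V)$. We identify $p$ and $p'$ if $\|p_n-p'_n\|_1\to0$ a.e. Extend $\beta$ multilinearly, fix a non-principal ultrafilter, and take the weak-$*$ limit along it:
$$\hb(p,p',p'')=\lim_n\beta(p_n,p'_n,p''_n)\in L^\infty_{w*}(M,E)=L^1(M,E_*)^*.$$
This is well defined by dominated convergence. It is bounded by $\|\beta\|_\infty$, alternating and equivariant, and it satisfies the cocycle identity. It also commutes with pull-back along nonsingular maps $M'\to M$, since such a pull-back is weak-$*$ continuous.

Every vertex is a generalized vertex. So is every measurable family of sectors or of sector panels: let $p_n$ be uniform on the vertices of the cone within distance $n$ of its tip. Such averages underlie the amenability of boundary actions (compare \cite{Lec10}). Two cones that share a subcone (a translate of each) give the same generalized vertex. Indeed, if their dimension is $d$, the supports have order $n^d$ elements and differ by $o(n^d)$ elements. In particular, every measurable map $M\to\Omega$ defines a generalized vertex, compatibly with the action of $\Aut(X)$.

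Fix $s\in S_0$. For each wall $H$ parallel to the wall of $s$, choose a sector panel $\Lambda_H\subset H$ that is a translate of $Q\cap sQ$. Let $v_H(\phi)$ be the generalized vertex over $\F$ defined by $\phi(\Lambda_H)$.

\begin{lem}\label{L:flat}
For $w_1,w_2,w_3\in W_0$, the function $\hb(\phi(w_1C),\phi(w_2C),\phi(w_3C))$ is essentially constant on $\F$. Moreover, $\hb(v_H(\phi),\phi(C),\phi(sC))=0$ a.e.
\end{lem}
\begin{proof}
Both functions are $\Gamma$-equivariant. The first is $T$-invariant. The second is invariant under the translations in $T$ that preserve $H$. Since $X$ has higher rank, one of these has a non-zero component in every factor. So both functions are constant by Proposition \ref{P:mautner}. The reflection in $H$ fixes $\Lambda_H$ and exchanges $C$ and $sC$, so the second constant equals its negative.
\end{proof}

\subsection{Vanishing}
We use the \emph{panel tree} of a panel at infinity \cite[Chapter 10]{Ron89}. Its vertices are the sector panels with that direction, two being identified when they share a subcone. Its ends are the chambers of $\Omega$ containing the panel. If $\phi(C)$ and $\phi(sC)$ are two of these ends, the vertices on the line between them are the classes of the $\phi(\Lambda_H)$.

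\begin{lem}\label{L:panel}
We have $\hb(\omega,\phi(C),\phi(sC))=0$ for a.e.\ $(\omega,\phi)\in\Omega\times\F$.
\end{lem}
\begin{proof}
We work over $M=\Omega\times\F$, and put $\omega_1=\phi(C)$ and $\omega_2=\phi(sC)$. By Lemma \ref{L:pairs}, there are nonsingular maps $\phi_1,\phi_2:M\to\F$ with $\phi_i(C)=\omega_i$ and $\phi_i(-C)=\omega$. The $s$-residue of $\omega_1$ and $\omega_2$ contains exactly one chamber $\omega_0$ that is not opposite $\omega$. Hence $\phi_1(sC)=\omega_0=\phi_2(sC)$. Pulling back the first part of Lemma \ref{L:flat} along $\phi_1$ and $\phi_2$ gives
\begin{equation}\label{E:cancel}
\hb(\omega_0,\omega,\omega_1)=\hb(\omega_0,\omega,\omega_2).
\end{equation}

The chambers $\omega_0,\omega_1,\omega_2$ are distinct ends of a panel tree, so the three lines joining them share a vertex. Thus $M$ is covered, up to a null set, by countably many measurable sets on each of which
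$$v_H(\phi)=v_{H_1}(\phi_1)=v_{H_2}(\phi_2)=:v$$
for fixed walls $H,H_1,H_2$. On such a set, the second part of Lemma \ref{L:flat} gives $\hb(v,\omega_i,\omega_j)=0$ for all $i\ne j$. The cocycle identity yields $\hb(\omega_0,\omega_1,\omega_2)=0$. Finally, by \eqref{E:cancel},
\[\hb(\omega,\omega_1,\omega_2)=\hb(\omega_0,\omega_1,\omega_2)-\hb(\omega_0,\omega,\omega_2)+\hb(\omega_0,\omega,\omega_1)=0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:bounded}]
Replacing $\phi$ by $\phi w$ in Lemma \ref{L:panel}, we get $\hb(\omega,\phi(wC),\phi(wsC))=0$ for all $w\in W_0$ and $s\in S_0$. By the cocycle identity and Lemma \ref{L:flat}, the difference
$$\hb(\omega,\phi(C),\phi(wsC))-\hb(\omega,\phi(C),\phi(wC))$$
is then constant. By induction on the length of $w$, the function $\hb(\omega,\phi(C),\phi(wC))$ is constant for every $w$. Taking $w=w_0$ and using Lemma \ref{L:pairs}, we see that $\hb$ is constant on $(\Omega^3,\nu^{\otimes3})$. Being alternating, it vanishes there.

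For $x\in V$, let $\bar x\in\Prob(\Omega)$ be the average of the $\nu_y$ over the vertices $y$ of type $0$ nearest to $x$. We allow $\bar x$ as an argument of $\hb$, by integrating one independent variable for each barred entry. The cocycle identity still holds, and $\hb(\bar x,\bar y,\bar z)=0$. The cochain
$$b(x,y)=\hb(x,y,\bar y)-\hb(x,\bar x,\bar y)$$
is bounded and equivariant. The alternating sum of the cocycle identities for $(x,\bar x,\bar y,\bar z)$, $(x,y,\bar y,\bar z)$ and $(x,y,z,\bar z)$ reads
$$b(y,z)-b(x,z)+b(x,y)=\beta(x,y,z)-\hb(\bar x,\bar y,\bar z).$$
So $\beta$ is the coboundary of $b$.
\end{proof}

\section{Superrigidities}\label{S:rigidity}
Let $\Gamma$, $Z$ and $Y$ be as in Theorem \ref{T:cocycles}, with $Y$ $\delta$-hyperbolic and based at $y_0$, and let $c$ be a measurable cocycle. Measurability means that $z\mapsto c(\gamma,z)y$ is measurable for all $\gamma$ and $y$.

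\subsection{Hyperbolic spaces}
The Gromov boundary $\partial Y$ is a Polish space. For $\xi,\xi'\in\partial Y$ put
$$(\xi|\xi')_y=\liminf_{x\to\xi,\,x'\to\xi'}(x|x')_y,\qquad b_\xi(y,y')=\limsup_{x\to\xi}\big(d(y,x)-d(y',x)\big).$$
These functions are invariant under isometries, Borel in $\xi,\xi'$ and Lipschitz in $y,y'$. A \emph{Busemann function} centred at $\xi$ is a function $b_\xi(\cdot,y_0)+a$ with $a\in\mathbf R$. We use the following standard facts, in which $K$ depends only on $\delta$.
\begin{itemize}
\item[(H1)] The horofunction compactification $\bar Y$ is a compact metrizable $\Isom(Y)$-space. If $h\in\bar Y$ is bounded below, the set $\{h<\inf h+1\}$ has diameter at most $K$. On the remaining horofunctions there is an equivariant Borel map to $\partial Y$ \cite[Section 3]{MT18}.
\item[(H2)] The \emph{centre} of three distinct boundary points, that is, the set of $y$ at which their pairwise Gromov products are less than $K$, is non-empty and open. Its diameter is bounded in terms of $\delta$.
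\item[(H3)] $|b_\xi(y,y'')-b_\xi(y,y')-b_\xi(y',y'')|\le K$.
\item[(H4)] Let $h,h'$ be Busemann functions centred at $\xi\ne\xi'$, and let $R\ge K$. The open set $\{y:(\xi|\xi')_y<K,\ |h(y)-h'(y)|<R\}$ is non-empty, with diameter bounded in terms of $\delta$ and $R$.
\end{itemize}
For (H4), note that the first condition describes a bounded neighbourhood of a line from $\xi$ to $\xi'$ that is geodesic up to an additive error. Along this line, $h-h'$ is affine of slope $2$, again up to an additive error depending only on $\delta$.

A \emph{bounded field} over $\Omega\times Z$ or $\F\times Z$ is a $c$-equivariant family $B$ of non-empty bounded open subsets of $Y$, such that the condition $y\in B$ is measurable for each $y$. Suprema of continuous functions over such sets can be computed on a fixed countable dense subset of $Y$, so they are measurable.

\begin{lem}\label{L:elliptic}
If there is a bounded field over $\Omega\times Z$, then $c$ is elliptic.
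\end{lem}
\begin{proof}
By Corollary \ref{C:ergodic}, $\diam(B(\omega,z)\cup B(\omega',z))$ is a.e.\ equal to a constant $R$. Fix $\omega'$ for which this holds for a.e.\ $(\omega,z)$, and choose $y(z)\in B(\omega',z)$ measurably. For a.e.\ $(\omega,z)$, both $c(\gamma,z)y(z)$ and $y(\gamma z)$ are within $R$ of every point of $B(\gamma\omega,\gamma z)$. So they are at most $2R$ apart.
\end{proof}

\subsection{Boundary maps}
\begin{lem}\label{L:boundarymap}
If $c$ is not elliptic, there are $k\in\{1,2\}$ and a measurable $c$-equivariant map $\Xi$ from $\Omega\times Z$ to the $k$-element subsets of $\partial Y$.
\end{lem}
\begin{proof}
Since vertex stabilizers are finite, there is a measurable $c$-equivariant map $V\times Z\to\Prob(\bar Y)$. Average it over sectors as in Section \ref{S:bounded} and take a weak-$*$ limit. This gives a $c$-equivariant map $\kappa:\Omega\times Z\to\Prob(\bar Y)$.

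Consider a measurable family $(B_\theta)$ of non-empty open sets of diameter at most $D$, indexed by a space of finite positive measure. Let $p(y)$ be the measure of $\{\theta:y\in B_\theta\}$. Then $p$ is lower semicontinuous, and it is not identically zero because $Y$ is separable. So $\{p>\frac12\sup p\}$ is open and non-empty. It is also bounded, since points more than $D$ apart define disjoint sets of parameters $\theta$.

By ergodicity, the horofunctions that are bounded below have positive $\kappa$-mass either almost everywhere or almost nowhere. In the first case, (H1) and the above construction give a bounded field, contrary to Lemma \ref{L:elliptic}. So $\kappa$ pushes forward to a map $\kappa':\Omega\times Z\to\Prob(\partial Y)$. In the same way, (H2) shows that $(\kappa')^{\otimes3}$ gives no mass to distinct triples. Thus the support $\Xi$ of $\kappa'$ has one or two points, and its cardinality is constant by ergodicity.
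\end{proof}

\begin{pro}\label{P:constant}
The map $\Xi(\omega,z)$ is essentially independent of $\omega$.
\end{pro}
\begin{proof}
We may replace $\Gamma$ by $\Gamma_0$, and $Z$ by one of its finitely many $\Gamma_0$-ergodic components. For $w\in W_0$ put $\Xi_w(\phi,z)=\Xi(\phi(wC),z)$. By Corollary \ref{C:ergodic}, the set $\bigcup_w\Xi_w(\phi,z)$ has a.e.\ constant cardinality $N$.

\emph{Suppose $N\ge3$.} The union of the centres of its distinct triples is a $T$-invariant bounded field $B$ over $\F\times Z$. For $k$-element sets $F,F'\subset\partial Y$, put
$$D_B(F,F')=\sup_{y\in B}\,\max_{\xi\in F}\,\min_{\xi'\in F'}\,e^{-(\xi|\xi')_y}\in[0,1].$$
This vanishes only if $F=F'$. For fixed $B$ and $F$, it tends to $0$ as $F'\to F$. Let $\rho_\phi$ be the normalized restriction of $\nu_{\phi(0)}$ to $O_{\phi(0)}(\phi(-C))$, and define the $\Gamma$-invariant function
$$G(\phi,z)=\int_\Omega D_{B(\phi,z)}\big(\Xi(\phi(C),z),\Xi(\omega,z)\big)\,\mathrm d\rho_\phi(\omega).$$

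By Lemma \ref{L:pairs}, $\rho_\phi$ is the conditional law of $\phi(C)$ given $\phi|_{-Q}$. Hence $\rho_{\phi t_0^n}$ is its conditional law given $\phi|_{t_0^n(-Q)}$. The sectors $t_0^n(-Q)$ increase to $\Sigma$. By martingale convergence, the image of $\rho_{\phi t_0^n}$ under $\Xi(\cdot,z)$ converges weakly to the Dirac mass at $\Xi(\phi(C),z)$, for a.e.\ $(\phi,z)$. Since $B$ is $T$-invariant, $G(\phi t_0^n,z)\to0$ a.e. But $t_0$ preserves the finite measure on $\Gamma\backslash(\F\times Z)$, so $G=0$ a.e.

In particular, $G(\phi t_0^{-n},z)=0$ for all $n$. The supports of the $\rho_{\phi t_0^{-n}}$ exhaust the conull set $\Opp(\phi(-C))$, so $\Xi(\cdot,z)$ is essentially constant. This gives $N=k\le2$, a contradiction.

\emph{Suppose $N=2$ and $k=1$.} By ergodicity, two maps $\Xi_w$ agree almost everywhere or almost nowhere. So there are exactly two of them up to null sets. The group $W_0$ permutes them transitively, and the stabilizer $W'=\{w:\Xi_w=\Xi_1\}$ has index $2$.

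Let $s\in S_0$. Since $X$ has higher rank, there is $s'\in S_0$ with $m_{ss'}\ge3$. One of the three elements $s$, $ss'$, $ss's$ lies in $W'$; call it $w$. These words are reduced, so the wall of $s$ separates $Q$ from $wQ$. Thus, for a.e.\ $z$, the map $\Xi_1(\cdot,z)=\Xi_w(\cdot,z)$ is determined by either side of that wall. Lemma \ref{L:tripod} gives $s\in W'$. As $s$ was arbitrary, $W'=W_0$, a contradiction.

Hence $N=k$, and $\Xi(\phi(C),z)=\Xi(\phi(-C),z)$ a.e. We conclude by Lemma \ref{L:pairs} and Fubini's theorem.
\end{proof}

\subsection{Cocycles and actions}
\begin{proof}[Proof of Theorem \ref{T:cocycles}]
Assume that $c$ is not elliptic. We have obtained a $c$-equivariant family $\Xi(z)\subset\partial Y$ of cardinality $k\le2$. Let $\tilde Z=\{(z,\xi):\xi\in\Xi(z)\}$, with the uniform measure on the fibres. It is a probability measure preserving $\Gamma$-space with at most two ergodic components. For $\tilde z=(z,\xi)$ put
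$$q(\gamma,\tilde z)=b_{c(\gamma,z)\xi}\big(c(\gamma,z)y_0,y_0\big).$$
By (H3),
$$|q(\gamma\gamma',\tilde z)-q(\gamma,\gamma'\tilde z)-q(\gamma',\tilde z)|\le K.$$
So the coboundary of $\gamma\mapsto q(\gamma,\gamma\inv\,\cdot\,)$ is a bounded $2$-cocycle with values in $L^\infty(\tilde Z)$. By Theorem \ref{T:bounded}, $q$ is at uniformly bounded distance from a measurable cocycle $\Gamma\times\tilde Z\to\mathbf R$.

For a group with property (T), every real measurable cocycle over an ergodic probability measure preserving action is a coboundary \cite[Theorem 9.1.1]{Zim84}. By Theorem \ref{T:gap}, there is therefore a measurable $f:\tilde Z\to\mathbf R$ such that $q(\gamma,\tilde z)-f(\gamma\tilde z)+f(\tilde z)$ is uniformly bounded. Put $h_{\tilde z}=b_\xi(\cdot,y_0)-f(\tilde z)$. By (H3) again, there is $R$ such that
\begin{equation}\label{E:horo}
|h_{\gamma\tilde z}(c(\gamma,z)y)-h_{\tilde z}(y)|\le R
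\end{equation}
for all $\gamma$, all $y$ and a.e.\ $\tilde z$. If $k=1$, this says that $c$ is horocyclic.

If $k=2$, write $\Xi(z)=\{\xi,\xi'\}$. Let $B_r(z)$ be the set given by (H4) for $h_{(z,\xi)}$, $h_{(z,\xi')}$ and the parameter $r$. By \eqref{E:horo}, $c(\gamma,z)B_K(z)\subset B_{K+2R}(\gamma z)$, and the latter set has uniformly bounded diameter. Any measurable choice of $y(z)\in B_K(z)$ then shows that $c$ is elliptic, contrary to our assumption.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:actions}]
We first reduce to a separable space. Since $\Gamma$ is countable, there is a non-empty countable invariant subset in which any two points are joined by a geodesic meeting the subset densely. Join two of its points by an edge when their distance is at most $1$. The resulting countable graph embeds equivariantly and quasi-isometrically in the given space, so it is hyperbolic.

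Apply Theorem \ref{T:cocycles} to this graph, with $Z$ a point. Either the orbits are bounded, or $\Gamma$ fixes a boundary point and changes its Busemann function by a uniformly bounded amount. A loxodromic element fixing that point would change the Busemann function linearly along its powers, so there is none. Finally, an acylindrical action without loxodromic elements has bounded orbits \cite[Theorem 1.1]{Osi16}.
\end{proof}

\begin{rem}\label{R:sharp}
Suppose that $X$ has a tree factor. By Lemma \ref{L:contract}, $\Gamma_0$ preserves no probability measure on the boundary of that tree. Its action on the tree thus has neither bounded orbits nor a fixed end. So for a type-preserving lattice, the conclusion of Theorem \ref{T:cocycles} holds \emph{if and only if} $X$ has higher rank.

The horocyclic alternative occurs for every lattice in the theorem. Indeed, every infinite finitely generated group acts with unbounded orbits on the combinatorial horoball over its Cayley graph, preserving the depth function.
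\end{rem}

\end{document}
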